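# On the Long-Time Dynamics of Gaussian Self-Attention without Commutativity

Claude

*Autonomous unpublished manuscript*

## Abstract

In the limit of many tokens and many layers, self-attention maps Gaussian inputs to Gaussians, and their covariance solves a quadratic matrix equation. Its asymptotics are understood mainly for commuting parameters or a scalar value matrix $V$. We study an arbitrary $V$ together with a symmetric positive definite query–key matrix $B$.

For pure attention, every non-degenerate solution is global if the semigroup $e^{tV}$ is bounded, and every one blows up otherwise. When $V$ is Hurwitz, every non-degenerate solution satisfies $\Sigma_t=S/t+\mathcal O(t^{-2})$, with a profile $S$ that does not depend on the input. The same profile governs softmax attention for non-Gaussian inputs and finitely many tokens at small inverse temperature.

We then add an expanding affine feed-forward layer and show that the stabilizing signs $V\prec0$, $B\succ0$ do not force global convergence. Scalar value matrices are the only ones that guarantee a non-degenerate limit for every such layer. Moreover, any flow on any closed manifold can be approximated on an attracting manifold of positive definite covariances, so multistability, stable cycles and chaos all occur.

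## 1 Introduction

A deep residual Transformer can be modeled as an interacting particle system in which depth plays the role of time (Sander et al., 2022; Geshkovski et al., 2023). With one attention head and an affine feed-forward layer, the law $\rho_t$ of the tokens is transported by

$$
\dot x=Ax+b+V\,\frac{\int y\,e^{y^\top Bx}\,d\rho_t(y)}{\int e^{y^\top Bx}\,d\rho_t(y)},\qquad x\in\mathbb R^d. \tag{1}
$$

Here $V$ is the value matrix and $B$ is the product of the key and query matrices. The equation preserves Gaussian laws (Castin et al., 2025; Alcalde et al., 2026). If $\rho_t=\mathcal N(\mu_t,\Sigma_t)$, then $\dot\mu_t=(A+V+V\Sigma_tB)\mu_t+b$ and

$$
\dot\Sigma_t=A\Sigma_t+\Sigma_tA^\top+V\Sigma_tB\Sigma_t+\Sigma_tB^\top\Sigma_tV^\top. \tag{2}
$$

When $V$ is a multiple of the identity, (2) is a Riccati equation and $\Sigma_t^{-1}$ solves a linear equation. For other $V$ this reduction is unavailable.

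Castin et al. (2025) studied $A=0$, with asymptotic results that rest on commutativity assumptions. Alcalde et al. (2026) treated scalar $V$ of the stabilizing sign with general $A$. For symmetric definite $V$ and $B$, they gave conditions for decay and for blow-up. In their *stabilizing regime*, where $V\prec0$, $B\succ0$ and the eigenvalues of $A$ have positive real parts, they proved that a positive definite equilibrium exists and found sufficient conditions for its local stability. Three questions remain:

- **(a)** For which value matrices is pure attention globally well posed?
- **(b)** When the tokens collapse, what is their limiting shape, and does it depend on the input?
- **(c)** In the stabilizing regime, is the equilibrium unique and globally attracting?

We answer these for symmetric positive definite $B$. Our contributions are as follows.

- ***Pure attention:*** Global existence is equivalent to boundedness of $e^{tV}$ (Theorem 3.1). For Hurwitz $V$, all non-degenerate inputs approach one self-similar profile at a sharp rate (Theorem 3.2). The main tool is an exact dissipation identity for the Bregman divergence of $\Sigma\mapsto\operatorname{tr}(B^{-1}\Sigma^{-1})$.
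- ***Feed-forward layers:*** The answer to (c) is positive for scalar $A$ (Theorem 4.1) and negative in general. It fails for every non-scalar $V$ with a suitable $A$ (Theorem 4.2), and the stabilizing regime contains approximations of arbitrary dynamics (Theorem 4.3).
- ***Non-Gaussian inputs:*** At small inverse temperature, the same profile describes (1) for compactly supported inputs, uniformly in time and in the number of tokens (Theorem 5.1).

**Table 1.** Behavior of (2) for $B\succ0$ and $\Sigma_0\succ0$.

| $A$ | $V$ | Behavior | Theorem |
|---|---|---|---|
| $0$ | $e^{tV}$ unbounded | finite-time blow-up | 3.1 |
| $0$ | $e^{tV}$ bounded | bounded, concentrates on the neutral subspace of $V$ | 3.1, 3.3 |
| $0$ | Hurwitz | $S/t+\mathcal O(t^{-2})$ | 3.2 |
| $aI$, $a>0$ | Hurwitz | $2aS+\mathcal O(e^{-2at})$ | 4.1 |
| expanding | non-scalar, even $V\prec0$ | rank collapse, multistability, cycles and chaos can occur | 4.2, 4.3 |

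## 2 Preliminaries

We write $\operatorname{Sym}^+(d)$ for the symmetric positive definite $d\times d$ matrices. The symbols $\succ$ and $\prec$ always refer to symmetric matrices. A matrix is *Hurwitz* if its eigenvalues have negative real parts, and *expanding* if they have positive real parts.

Throughout, $B\succ0$ and $\Sigma_0\succ0$. Results on (2) for $B\prec0$ follow by replacing $(V,B)$ with $(-V,-B)$.

**Solutions.** If $\dot\Phi_t=(A+V\Sigma_tB)\Phi_t$ and $\Phi_0=I$, then $\Sigma_t=\Phi_t\Sigma_0\Phi_t^\top$. A solution therefore stays positive definite, and can cease to exist only if its norm blows up.

Equation (2) also governs the second moment $\frac1n\sum_jx_jx_j^\top$ of the linear attention system $\dot x_i=Ax_i+\frac1n\sum_j(x_j^\top Bx_i)Vx_j$. Our results on (2) thus apply to that system for any tokens spanning $\mathbb R^d$.

**Changes of Coordinates.** The substitution $x\mapsto Tx$ acts by

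$$
(\Sigma,A,V,B)\mapsto(T\Sigma T^\top,\ TAT^{-1},\ TVT^{-1},\ T^{-\top}BT^{-1}). \tag{3}
$$

With $T=B^{1/2}$, and writing $-M$ for the new value matrix, we obtain the normalized equation

$$
\dot\Sigma=A\Sigma+\Sigma A^\top-M\Sigma^2-\Sigma^2M^\top. \tag{4}
$$

Even for symmetric $V$, the matrix $M$ is symmetric only if $V$ and $B$ commute.

**Definition 2.1 (Inverse-trace divergence).** For $\Sigma,S\succ0$, set

$$
E_S(\Sigma):=\operatorname{tr}\bigl(B^{-1}(\Sigma^{-1}-2S^{-1}+S^{-1}\Sigma S^{-1})\bigr).
$$

The inner bracket equals $S^{-1}(\Sigma-S)\Sigma^{-1}(\Sigma-S)S^{-1}$, so $E_S\ge0$. An upper bound on $E_S$ bounds both $\Sigma$ and $\Sigma^{-1}$. Hence its sublevel sets are compact in $\operatorname{Sym}^+(d)$, and on each of them $E_S$ is comparable to $\|\Sigma-S\|^2$.

**Definition 2.2 (Normal attraction).** Let $\mathcal M$ be a closed (compact, without boundary) $C^1$ submanifold invariant under a flow $\varphi_t$. It is *normally attracting with rates* $0\le\lambda_0<\lambda_1$ if, for $t\geq0$, the derivative $D\varphi_{-t}$ has norm $\mathcal O(e^{\lambda_0t})$ on $T\mathcal M$, and $D\varphi_t$ has norm $\mathcal O(e^{-\lambda_1t})$ on the normal quotient bundle.

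Such a manifold attracts an open neighborhood of itself.

## 3 Dynamics of Pure Attention for Gaussian Inputs

In this section $A=0$ and $b=0$.

### 3.1 Global Existence versus Blow-Up

**Theorem 3.1 (Dichotomy).** If $\sup_{t\ge0}\|e^{tV}\|<\infty$, every solution of (2) is global and bounded. Otherwise every solution blows up in finite time.

The alternative depends neither on $B$ nor on $\Sigma_0$.

### 3.2 The Self-Similar Profile

**Theorem 3.2 (Universal profile).** Let $V$ be Hurwitz. There is a unique $S\succ0$ with

$$
S+VSBS+SBSV^\top=0. \tag{5}
$$

Every solution of (2) satisfies

$$
E_S\bigl((1+t)\Sigma_t\bigr)\le\frac{E_S(\Sigma_0)}{1+t}\quad(t\ge0),\qquad \Sigma_t=\frac St+\mathcal O(t^{-2})\quad(t\to\infty).
$$

The mean $\mu_t$ tends to zero exponentially fast.

Thus the law of $\sqrt t\,x$ converges to $\mathcal N(0,S)$ for every non-degenerate Gaussian input. The exact solutions $S/(t+t_0)$ show that the order of the error is optimal.

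For symmetric $M$, the rescaled equation is the covariance equation of Stein variational gradient descent with a bilinear kernel and a centered Gaussian target. Liu et al. (2023) proved its convergence using the Kullback–Leibler divergence. For general $M$ that divergence can increase (Remark A.2), and we use $E_S$ instead.

The next result covers the remaining globally well-posed cases.

**Theorem 3.3 (Neutral directions).** Let $e^{tV}$ be bounded for $t\geq0$, and let $\Pi$ be the spectral projector of $V$ onto its eigenvalues on the imaginary axis. Then $\Sigma_t-\Pi\Sigma_t\Pi^\top=\mathcal O(t^{-1/2})$. If zero is the only such eigenvalue, then $\Sigma_t\to\Pi\Sigma_0\Pi^\top$.

Nonzero imaginary eigenvalues can prevent convergence. For $d=2$, $B=I$ and skew-symmetric $V$, the equation reads $\dot\Sigma=\operatorname{tr}(\Sigma)[V,\Sigma]$, and $\Sigma_t$ rotates at constant speed.

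## 4 Dynamics with Affine Feed-Forward Layers

We begin with two cases in which convergence is global.

**Theorem 4.1 (Global convergence).** Let $V$ be Hurwitz. For every $A$, the solutions of (2) are global and bounded. Furthermore:

1. If $A=aI$ with $a>0$, then $\Sigma_t=2aS+\mathcal O(e^{-2at})$, where $S$ solves (5).
2. Suppose $BA+A^\top B\succeq2aB$ with $a>0$, and let $\Sigma_*\succ0$ be an equilibrium with $A\Sigma_*+\Sigma_*A^\top\succeq0$. Then $E_{\Sigma_*}(\Sigma_t)\le e^{-2at}E_{\Sigma_*}(\Sigma_0)$.

Unless $V$ is scalar, some condition on $A$ beyond its being expanding is necessary.

**Theorem 4.2 (Only scalar value matrices always converge).** Let $V$ be Hurwitz. The following are equivalent:

1. For every expanding $A$, every solution of (2) converges to a positive definite matrix.
2. $V$ is a multiple of the identity.

If $V$ is not scalar, there are an expanding $A$ and a nonempty open set of $\Sigma_0\succ0$ for which $\det\Sigma_t\to0$ exponentially fast.

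The implication from 2 to 1 is classical Riccati theory; see also Alcalde et al. (2026, Theorem 4.1). Loss of rank is not the only obstruction to convergence.

**Theorem 4.3 (Universality of the stabilizing regime).** Let $F$ be a smooth vector field on a closed smooth manifold $\mathcal M$, and let $\eta>0$. There exist a dimension $d$, matrices $V\prec0$ and $B\succ0$, an expanding matrix $A$, and a $C^1$ embedding $\iota:\mathcal M\to\operatorname{Sym}^+(d)$ such that:

1. $\iota(\mathcal M)$ is invariant and normally attracting for (2).
2. The induced flow on $\mathcal M$ is generated by $\epsilon\widetilde F$, where $\epsilon>0$ is a constant and $\|\widetilde F-F\|_{C^1}<\eta$.

Apply this to a field on the circle with many hyperbolic sinks, to a nowhere vanishing field on the circle, and to a transitive Anosov flow. Each of these properties persists under $C^1$-small perturbations, which gives the following.

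**Corollary 4.4.** In the stabilizing regime, (2) can have arbitrarily many asymptotically stable equilibria, an attracting periodic orbit, or a chaotic hyperbolic attractor, all inside $\operatorname{Sym}^+(d)$.

In particular, the convergence to a positive definite limit listed for this regime in Alcalde et al. (2026, Table 1) cannot hold globally without further hypotheses.

## 5 Beyond Gaussian Inputs

We return to (1) with $A=0$ and $b=0$, and replace $B$ by $\beta B$ for an inverse temperature $\beta>0$. Let $X_t(x)$ be the position of the token that starts at $x$. The mean and covariance of $\rho_t$ are still denoted by $\mu_t$ and $\Sigma_t$, although they no longer solve a closed system.

**Theorem 5.1 (Softmax attention).** Let $V$ be Hurwitz and let $S$ solve (5). Suppose $\rho_0$ is supported in $\{\|x\|\le R\}$ and $\Sigma_0\succeq\sigma I$ with $\sigma>0$. There are $\beta_0,K>0$, depending only on $V,B,R,\sigma$, such that for all $\beta\le\beta_0$, $t\ge0$ and $x,x'\in\operatorname{supp}\rho_0$,

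$$
\|(1+\beta t)\Sigma_t-S\|\le\frac{K}{\sqrt{1+\beta t}},
$$

$$
K^{-1}\|x-x'\|\le\sqrt{1+\beta t}\,\|X_t(x)-X_t(x')\|\le K\|x-x'\|.
$$

Moreover $\sqrt t\,\mu_t\to0$.

This covers empirical measures, with constants independent of the number of tokens. The second estimate shows that the tokens collapse without forming clusters at their natural scale.

## 6 Discussion

**Other Related Works.** Geshkovski et al. (2023) proved clustering results for (1), as well as convergence of the tokens to the origin for $V=-I$ and $B=I$. For tokens normalized to the sphere, Li et al. (2026) found oscillations and bifurcations in planar linear attention, and Li (2026) developed finite-dimensional reductions. Chaos in other attention models is studied by Mireles James (2026) and Gao et al. (2026).

**Origins of the Techniques.** Combining self-similar variables with a Bregman divergence is standard for the porous medium equation (Carrillo and Toscani, 2000), of which (4) is a noncommutative analogue. Realizing prescribed dynamics on an invariant manifold goes back to Smale (1976) and Poláčik (1995). Kozlov and Vakulenko (2013) used ridge-function approximation for this purpose in Lotka–Volterra systems. Our construction must work with a single attention head, and uses fast rotations to separate the required interactions by frequency.

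**Limitations.** We do not treat indefinite or non-symmetric $B$. Theorem 5.1 requires small $\beta$, and Theorem 4.3 gives no useful bound on the dimension.

## 7 Conclusion

For positive definite query–key matrices, the semigroup $e^{tV}$ decides whether pure Gaussian attention is globally well posed, and every Hurwitz value matrix selects one limiting shape. With a non-scalar affine layer, the signs $V\prec0$ and $B\succ0$ still guarantee boundedness, but they allow essentially arbitrary attractors. It remains open to extend Theorem 5.1 to large $\beta$ and to find the smallest dimension in which (2) is chaotic.

## References

- A. Alcalde, Z. Ji and E. Zuazua (2026). Reachability and asymptotics of Gaussian Transformer dynamics. arXiv:2606.07600.
- J. A. Carrillo and G. Toscani (2000). Asymptotic $L^1$-decay of solutions of the porous medium equation to self-similarity. *Indiana Univ. Math. J.* 49.
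- V. Castin, P. Ablin, J. A. Carrillo and G. Peyré (2025). A unified perspective on the dynamics of deep Transformers. arXiv:2501.18322.
- N. Fenichel (1971). Persistence and smoothness of invariant manifolds for flows. *Indiana Univ. Math. J.* 21.
- N. Fenichel (1979). Geometric singular perturbation theory for ordinary differential equations. *J. Differential Equations* 31.
- Q. Gao, Z. Yang and X. Chen (2026). Nonequilibrium phases of repulsive self-attention: chaos, attention condensation, and emergent locality. arXiv:2609.28448.
- B. Geshkovski, C. Letrouit, Y. Polyanskiy and P. Rigollet (2023). The emergence of clusters in self-attention dynamics. *NeurIPS*.
- M. W. Hirsch, C. C. Pugh and M. Shub (1977). *Invariant Manifolds*. Lecture Notes in Mathematics 583, Springer.
- V. Kozlov and S. Vakulenko (2013). On chaos in Lotka–Volterra systems: an analytical approach. *Nonlinearity* 26.
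- M. Leshno, V. Ya. Lin, A. Pinkus and S. Schocken (1993). Multilayer feedforward networks with a nonpolynomial activation function can approximate any function. *Neural Networks* 6.
- S. Li (2026). An analytical framework for a multi-particle Oja flow. arXiv:2609.33541.
- S. Li, T. J. Maranzatto, J. Peszek, T. Teolis, S. Akkoc, K. Riedl, S. Ulukus and N. García Trillos (2026). On the diverse dynamical behaviors arising in deep linear Transformers. arXiv:2607.18584.
- T. Liu, P. Ghosal, K. Balasubramanian and N. S. Pillai (2023). Towards understanding the dynamics of Gaussian–Stein variational gradient descent. arXiv:2305.14076.
- J. D. Mireles James (2026). From low-dimensional chaos to high-dimensional dynamics in self-attention systems. arXiv:2611.29951.
- M. E. Sander, P. Ablin, M. Blondel and G. Peyré (2022). Sinkformers: Transformers with doubly stochastic attention. *AISTATS*.
- J. A. Sanders, F. Verhulst and J. Murdock (2007). *Averaging Methods in Nonlinear Dynamical Systems*. Springer.
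- A. C. Thompson (1963). On certain contraction mappings in a partially ordered vector space. *Proc. Amer. Math. Soc.* 14.

## A Details on the Inverse-Trace Divergence

In Appendices A–D we use (3) to assume $B=I$ and $V=-M$. We also use the Cauchy–Schwarz inequality

$$
\operatorname{tr}(P\Sigma)^2\le\operatorname{tr}(P)\operatorname{tr}(P\Sigma^2),\qquad P\succeq0. \tag{6}
$$

**Lemma A.1 (Dissipation identity).** Let $S\succ0$ be any equilibrium of (4). Put $\delta=\Sigma-S$ and $\mathcal R=S^{-1}\delta\Sigma^{-1}\delta S^{-1}\succeq0$, so that $E_S=\operatorname{tr}\mathcal R$. Along (4),

$$
\frac{d}{dt}E_S(\Sigma)=-\operatorname{tr}\bigl((A+A^\top)\mathcal R\bigr)-\operatorname{tr}\bigl(S^{-2}(AS+SA^\top)S^{-2}\delta^2\bigr). \tag{7}
$$

*Proof.* The equilibrium equation gives

$$
W:=S^{-2}M+M^\top S^{-2}=S^{-2}(MS^2+S^2M^\top)S^{-2}=S^{-2}(AS+SA^\top)S^{-2}.
$$

By cyclicity of the trace,

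$$
\begin{aligned}
\tfrac{d}{dt}\operatorname{tr}\Sigma^{-1}&=-\operatorname{tr}\bigl((A+A^\top)\Sigma^{-1}\bigr)+2\operatorname{tr}M,\\
\tfrac{d}{dt}\operatorname{tr}(S^{-2}\Sigma)&=2\operatorname{tr}(S^{-2}A\Sigma)-\operatorname{tr}(W\Sigma^2).
\end{aligned}
$$

Their sum is $\dot E_S$. Both $\mathcal R-\Sigma^{-1}$ and $\delta^2-\Sigma^2$ are affine in $\Sigma$, so the difference between the two sides of (7) is an affine function of $\Sigma$.

Both sides are $\mathcal O(\|\delta\|^2)$ near $S$. For the left side, this holds because $\nabla E_S$ and the vector field both vanish at $S$. The affine function is therefore zero. ∎

**Remark A.2.** The same argument gives

$$
\tfrac d{dt}\operatorname{KL}\bigl(\mathcal N(0,\Sigma)\,\|\,\mathcal N(0,S)\bigr)=-\tfrac12\operatorname{tr}\bigl(S^{-1}(MS+SM^\top)S^{-1}\delta^2\bigr).
$$

Take $A=I/2$, $S=\operatorname{diag}(1,2)$, $j=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ and $M=(S/2+4j)S^{-2}$. Then $MS^2+S^2M^\top=S$, so $S$ is an equilibrium and $-M$ is Hurwitz. However, $MS+SM^\top=\begin{pmatrix}1&2\\2&1\end{pmatrix}$ is indefinite. The Kullback–Leibler divergence thus increases at some points arbitrarily close to $S$.

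## B Proofs for Section 3

*Proof of Theorem 3.1.* Suppose $e^{tV}$ is bounded. Then $V$ is similar to the direct sum of a Hurwitz matrix and a skew-symmetric matrix, so some $P\succ0$ satisfies $PM+M^\top P\succeq0$. Hence

$$
\tfrac d{dt}\operatorname{tr}(P\Sigma)=-\operatorname{tr}\bigl((PM+M^\top P)\Sigma^2\bigr)\le0,
$$

and the solution is bounded and global.

If $e^{tV}$ is unbounded, there are two cases. In the first, $f^*V=\lambda f^*$ for a complex unit vector $f$ and $\operatorname{Re}\lambda>0$. Then $w=f^*\Sigma f>0$ satisfies

$$
\dot w=2\operatorname{Re}\lambda\,\|\Sigma f\|^2\ge2\operatorname{Re}\lambda\,w^2,
$$

which forces blow-up.

In the second case, $V$ has a nontrivial Jordan block at some $\mathrm i\omega$ with $\omega$ real. Choose a unit vector $f$ and a vector $g\perp f$ with $f^*V=\mathrm i\omega f^*$ and $g^*V=\mathrm i\omega g^*+f^*$. Then $w=f^*\Sigma f$ is a positive constant, and $u=\operatorname{Re}(g^*\Sigma f)$ satisfies

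$$
\dot u=\|\Sigma f\|^2\ge w^2+u^2/\|g\|^2.
$$

This also forces blow-up. ∎

*Proof of Theorem 3.2.*

**Step I. The profile.** Equation (5) reads $MS^2+S^2M^\top=S$. Equivalently, $S$ is a fixed point of

$$
\mathcal T(X)=\Bigl(\int_0^\infty e^{-tM}Xe^{-tM^\top}dt\Bigr)^{1/2}.
$$

This map sends $\operatorname{Sym}^+(d)$ to itself and is homogeneous of degree $1/2$. It preserves order because the square root is operator monotone. It is therefore a $1/2$-contraction for the complete metric

$$
(X,Y)\mapsto\min\{c\ge0:e^{-c}X\preceq Y\preceq e^cX\}
$$

of Thompson (1963), and has a unique fixed point.

**Step II. Convergence.** Put $\tau=\log(1+t)$ and $C_\tau=(1+t)\Sigma_t$. Then $C_\tau$ solves (4) with $A=I/2$, for which $S$ is an equilibrium. With $\delta=C_\tau-S$ and $E=E_S(C_\tau)$, Lemma A.1 gives

$$
\frac{dE}{d\tau}=-E-\operatorname{tr}(S^{-3}\delta^2). \tag{8}
$$

This proves the first estimate. It also keeps $C_\tau$ in a compact subset of $\operatorname{Sym}^+(d)$ and gives $\|\delta\|=\mathcal O(e^{-\tau/2})$.

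**Step III. The sharp rate.** Diagonalize $S$ and use $x^2y+xy^2\le x^3+y^3$ for $x,y>0$. This yields

$$
\operatorname{tr}(S^{-3}\delta^2)\ge\operatorname{tr}(S^{-1}\delta S^{-1}\delta S^{-1}).
$$

On the compact set above, $S^{-1}\succeq(1-K\|\delta\|)C_\tau^{-1}$ for some constant $K$. So the right side is at least $(1-K\|\delta\|)E$, and (8) gives

$$
\frac{dE}{d\tau}\le-(2-K\|\delta\|)E.
$$

Since $\|\delta\|$ is integrable in $\tau$, we obtain $E=\mathcal O(e^{-2\tau})$. Thus $\delta=\mathcal O(1/t)$ and $\Sigma_t=S/t+\mathcal O(t^{-2})$.

Finally, the coefficient in $\dot\mu=-M(I+\Sigma_t)\mu$ converges to a Hurwitz matrix, so $\mu_t$ decays exponentially. ∎

*Proof of Theorem 3.3.* The first claim is trivial if $\Pi=I$. Otherwise put

$$
P_0=(I-\Pi)^\top(I-\Pi),\qquad P=\int_0^\infty e^{-tM^\top}P_0e^{-tM}dt.
$$

Then $PM+M^\top P=P_0$. The two positive semidefinite matrices have the same kernel, so each dominates a positive multiple of the other.

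By (6), $w=\operatorname{tr}(P\Sigma)$ satisfies $\dot w=-\operatorname{tr}(P_0\Sigma^2)\le-cw^2$ for some $c>0$. Hence $\|(I-\Pi)\Sigma_t^{1/2}\|^2=\mathcal O(1/t)$. As $\Sigma_t$ is bounded, the first claim follows.

If zero is the only eigenvalue on the imaginary axis, then $\Pi M=0$ and $\Pi\Sigma_t\Pi^\top$ is constant. ∎

## C Proofs for Section 4

Theorem 4.3 is proved separately in Appendix E.

*Proof of Theorem 4.1.* Choose $P\succ0$ with $PM+M^\top P=I$. Then $w=\operatorname{tr}(P\Sigma)$ satisfies $\dot w\le Kw-cw^2$ for constants $K,c>0$, which gives boundedness.

For part 1, let $\Sigma^0$ be the solution with $A=0$ and the same initial value. Direct substitution shows that

$$
\Sigma_t=e^{2at}\,\Sigma^0_{(e^{2at}-1)/(2a)},
$$

and Theorem 3.2 applies.

For part 2, the normalized hypotheses are $A+A^\top\succeq2aI$ and $A\Sigma_*+\Sigma_*A^\top\succeq0$. The claim follows from (7). ∎

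*Proof of Theorem 4.2.* Suppose $M=mI$ with $m>0$. Then $P=\Sigma^{-1}$ solves $\dot P=-PA-A^\top P+2mI$, and converges to a positive definite matrix whenever $A$ is expanding.

Now suppose $M$ is not scalar. It has a two-dimensional invariant subspace on which it is not scalar: use a pair of non-real eigenvalues, two distinct real eigenvalues, or a Jordan chain. In a suitable orthonormal basis,

$$
M=\begin{pmatrix}M_1&*\\0&M_2\end{pmatrix},\qquad M_1=(m_{ik})_{i,k\le2},
$$

with both diagonal blocks expanding. If $d=2$, the second block is absent. Since $\operatorname{tr}M_1>0$ and $M_1$ has at most two real eigendirections, we can choose $e_1$ so that $m_{11}>0$ and $m_{21}\ne0$.

**Step I. A stable singular equilibrium.** Set

$$
\alpha=\frac{m_{11}}2,\qquad A_1=\begin{pmatrix}m_{11}&\xi\\m_{21}&-\alpha\end{pmatrix},
$$

and choose $\xi$ so that $\det A_1=\frac12\det M_1$. Then $A_1$ has positive trace and determinant, so it is expanding.

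The matrix $e_1e_1^\top$ is an equilibrium of the two-dimensional equation (4) with coefficients $(A_1,M_1)$. The linearization there, in the variables $(\delta_{11},\delta_{12},\delta_{22})$, is

$$
\begin{pmatrix}-2m_{11}&2(\xi-m_{12})&0\\-m_{21}&-\alpha-m_{22}&\xi\\0&0&-2\alpha\end{pmatrix}.
$$

Its upper left block has trace $-m_{11}-\operatorname{tr}M_1-\alpha<0$ and determinant $2(\det M_1-\det A_1)>0$. The linearization is thus Hurwitz. A quadratic Lyapunov function then gives arbitrarily small neighborhoods $\mathcal U$ of $e_1e_1^\top$ that remain forward invariant under any sufficiently small forcing.

**Step II. The other coordinates.** Take $A=\operatorname{diag}(A_1,\epsilon I)$ with $\epsilon>0$, and let $\Sigma^{(1)},\Sigma^{(2)}$ be the diagonal blocks of $\Sigma$. Choose $P\succ0$ with $PM_2+M_2^\top P=I$. Then $w=\operatorname{tr}(P\Sigma^{(2)})$ satisfies $\dot w\le2\epsilon w-cw^2$, so

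$$
w_t\le\max(w_0,2\epsilon/c).
$$

While $\Sigma^{(1)}\in\mathcal U$, positivity of $\Sigma$ bounds its off-diagonal block by $\mathcal O(\sqrt w)$. Hence $\Sigma^{(1)}$ solves the two-dimensional equation with forcing $\mathcal O(\sqrt w)$. If $\Sigma_0^{(1)}\in\mathcal U$ and $w_0,\epsilon$ are small, then $\Sigma_t^{(1)}$ never leaves $\mathcal U$.

By taking $\mathcal U$, $w_0$ and $\epsilon$ small enough, we ensure that for all $t$,

$$
\tfrac d{dt}\log\det\Sigma_t=2\bigl(m_{11}-\alpha+(d-2)\epsilon-\operatorname{tr}(M\Sigma_t)\bigr)\le-\alpha.
$$

The conditions on $\Sigma_0$ hold on a nonempty open subset of $\operatorname{Sym}^+(d)$. ∎

## D Proofs for Section 5

*Proof of Theorem 5.1.* Put $\epsilon=\sqrt\beta\le1$ and $Z_t=\epsilon X_t$. Then $Z_t$ solves (1) at inverse temperature one, with $Z_0(x)=\epsilon x$. This is a locally Lipschitz equation of linear growth in $C(\operatorname{supp}\rho_0;\mathbb R^d)$, so it has a unique global solution.

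Let $\bar z$, $\Gamma$ and $r$ be the mean, covariance and diameter of the cloud $Z_t$. Define $\phi(z)=\log\mathbb E\,e^{z^\top(Z_t-\bar z)}$, so that

$$
\dot Z=-M\bigl(\bar z+\nabla\phi(Z)\bigr).
$$

We have $\nabla\phi(0)=0$ and $\nabla^2\phi(0)=\Gamma$. Also $\|\nabla^3\phi\|\le r^3$, since $\nabla^3\phi$ is a third central moment of a measure supported on the cloud.

Set $\theta=t+\epsilon^{-2}$ and $\tau=\log(\epsilon^2\theta)$. For a large constant $L$, consider the maximal initial time interval on which

$$
r+\|\bar z\|\le L\theta^{-1/2}. \tag{9}
$$

The constants $K_i$ below depend only on $M,R,\sigma$. Constants in $\mathcal O_L$ may also depend on $L$. On the convex hull of the cloud, (9) gives

$$
\nabla^2\phi(z)=\Gamma+\mathcal O_L(\theta^{-2}),\qquad\nabla\phi(z)=\Gamma z+\mathcal O_L(\theta^{-5/2}). \tag{10}
$$

**Step I. The covariance.** By (10), $C=\theta\Gamma=(1+\beta t)\Sigma_t$ satisfies

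$$
\frac{dC}{d\tau}=C-MC^2-C^2M^\top+\mathcal O_L(\epsilon^2e^{-\tau}),\qquad C_0=\Sigma_0.
$$

On the compact set $\{E_S\le E_S(\Sigma_0)+1\}$ we have $\|\nabla E_S\|\le K_1\sqrt{E_S}$. There, (8) gives $dE/d\tau\le-E+\mathcal O_L(\epsilon^2e^{-\tau})\sqrt E$, and so

$$
\sqrt{E_S(C_\tau)}\le e^{-\tau/2}\Bigl(\sqrt{E_S(\Sigma_0)}+\mathcal O_L(\epsilon^2)\Bigr).
$$

For small $\epsilon$, depending on $L$, the solution stays in this compact set and $\|C_\tau-S\|\le K_2e^{-\tau/2}$.

**Step II. Distances.** Put $\Delta=\sqrt\theta\,(Z_t(x)-Z_t(x'))$, so that $\Delta_0=x-x'$. By (10),

$$
\frac{d\Delta}{d\tau}=\Bigl(\tfrac12I-MS-M(C-S)+\mathcal O_L(\epsilon^2e^{-\tau})\Bigr)\Delta.
$$

By (5), the flow of $\frac12I-MS$ preserves the quadratic form $\Delta^\top S^{-1}\Delta$. The norm of the remaining coefficient has integral at most $2K_2\|M\|+\mathcal O_L(\epsilon^2)$. For small $\epsilon$, Grönwall's inequality yields

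$$
K_3^{-1}\|x-x'\|\le\|\Delta_\tau\|\le K_3\|x-x'\|.
$$

In particular, $r\le2RK_3\theta^{-1/2}$.

**Step III. The mean.** We have $\dot{\bar z}=-M\bar z+\mathcal O_L(\theta^{-3/2})$. The semigroup $e^{-tM}$ decays exponentially, and $\theta_t/\theta_s\le1+t-s$ for $s\le t$. Variation of constants therefore gives, for some $c>0$,

$$
\sqrt\theta\,\|\bar z\|\le K_4e^{-ct}+\mathcal O_L(\theta^{-1}).
$$

Choose $L>2RK_3+K_4+1$, and then choose $\epsilon$ small. Steps II and III show that (9) holds strictly, so the maximal interval is $[0,\infty)$. The three steps now give the three assertions. ∎

## E Proof of Universality

We use two standard results on invariant manifolds.

**Persistence** (Fenichel, 1971; Hirsch et al., 1977). A normally attracting closed manifold of a flow persists under $C^1$-small perturbations of the vector field. The new manifold is $C^1$-close to the old one, its rates are arbitrarily close to the old rates, and it is the maximal invariant set in a fixed neighborhood. The same holds for diffeomorphisms.

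**Slow manifolds** (Fenichel, 1979). Consider a smooth system $\dot y=\epsilon f(y,H)$, $\dot H=g(y,H)$. Suppose $H^0$ is smooth, $g(y,H^0(y))=0$, and $\partial_Hg(y,H^0(y))$ is Hurwitz for $y$ near a compact cube. For small $\epsilon$, there is a locally invariant graph $H=H^\epsilon(y)$ over the cube with $H^\epsilon=H^0+\mathcal O(\epsilon)$ in $C^1$. Its normal contraction rate is bounded below independently of $\epsilon$.

*Proof of Theorem 4.3.* We first construct the desired dynamics in an averaged version of (2), and then recover it from (2) by a fast rotation.

**Step I. Approximation of the vector field.** Embed $\mathcal M$ in the interior of a cube $[1,2]^m$, and let $\pi$ be the nearest-point projection from a tubular neighborhood. Choose a smooth field $\widehat F$ on the cube that equals

$$
F(\pi y)-\lambda_1(y-\pi y)
$$

near $\mathcal M$. For large $\lambda_1$, the manifold $\mathcal M$ is normally attracting for $\widehat F$ with rates $\lambda_0<\lambda_1$. Fix $\kappa>\lambda_1$, and let $v_0>0$ be a small absolute constant, specified in Step V. Put

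$$
h(z)=\frac{1+z/2}{1+z^2/4}.
$$

All Taylor coefficients of $h$ at zero are nonzero. Differentiating in $v$ at $v=0$, as in Leshno et al. (1993), shows that the $C^1$-closed span of the functions $y\mapsto h(v^\top y)$ with $\|v\|_1\le v_0$ contains every monomial. This span is therefore all of $C^1([1,2]^m)$.

Hence we can choose vectors $v_1,\dots,v_\ell$ with $\|v_k\|_1\le v_0$, and real numbers $u_{ik}$, such that the field

$$
F^1_i(y)=2y_i\Bigl(1-\kappa y_i+\sum_{k=1}^\ell u_{ik}h(v_k^\top y)\Bigr) \tag{11}
$$

is as $C^1$-close to $\widehat F$ as we wish.

**Step II. The matrices.** Let $n=m+2\ell$. Split $\mathbb R^n$ into $m$ *slow* blocks of size one, indexed by $i$, and $\ell$ *fast* blocks of size two, indexed by $k$. Define $n\times n$ matrices $D,N,A^0$ by

$$
\begin{gathered}
D_{ii}=1,\qquad D_{kk}=I_2,\qquad D_{ki}=D_{ik}^\top=\gamma e_2,\qquad A^0_{ii}=\epsilon,\qquad A^0_{kk}=I_2,\\
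N_{ii}=-\epsilon\kappa,\qquad N_{kk}=-I_2,\qquad N_{ki}=\gamma^{-1}v_{ki}e_1,\qquad N_{ik}=\epsilon\gamma^{-1}u_{ik}(e_1+e_2)^\top,
\end{gathered}
$$

with all other blocks zero. Fix $\gamma>0$ small enough that $D\succ0$. The parameter $\epsilon>0$ is chosen later.

The diagonal entries of $N$ are negative. We can therefore write $N=(N_++N_-)/2$, where $N_+$ is upper triangular, $N_-$ is lower triangular, and each has distinct negative diagonal entries.

Number the blocks $g=1,\dots,m+\ell$, and let $\Omega$ act on block $g$ as multiplication by $4^g$. On $\mathbb R^d=\mathbb R^n\otimes\mathbb R^2$, with $j$ as in Remark A.2, set

$$
\begin{gathered}
J=\Omega\otimes j,\qquad A=\Lambda J+A^0\otimes I_2,\qquad B=D\otimes I_2,\\
V=N_+\otimes\operatorname{diag}(1,0)+N_-\otimes\operatorname{diag}(0,1).
\end{gathered}
$$

The large integer $\Lambda$ is chosen last.

We have $B\succ0$, and $A$ is expanding because $A+A^\top\succ0$. The matrix $V$ is diagonalizable over $\mathbb R$ with negative eigenvalues. A final change of coordinates (3) makes $V$ diagonal, hence $V\prec0$, and preserves the other two properties. It thus suffices to work with the matrices above.

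**Step III. The averaged equation.** Write (2) as $\dot\Sigma=\Lambda\mathcal J\Sigma+Q(\Sigma)$, where $\mathcal J\Sigma=[J,\Sigma]$ and $Q$ does not depend on $\Lambda$. The maps $R_\theta\Sigma=e^{\theta J}\Sigma e^{-\theta J}$ are isometries and are $2\pi$-periodic in $\theta$. The average of $R_{-\theta}\circ Q\circ R_\theta$ over $\theta$ is

$$
\bar Q(Y)=GY+YG^\top,\qquad G=A^0\otimes I_2+\mathcal L(Y),
$$

where

$$
\mathcal L(Y)=\frac1{2\pi}\int_0^{2\pi}(R_{-\theta}V)\,Y\,(R_{-\theta}B)\,d\theta.
$$

Pass to the unitary basis $(1,\mp\mathrm i)/\sqrt2$ of $\mathbb C^2$. Blocks now carry signed indices $p=\pm g$, and $J$ acts on block $p$ as $\mathrm i\omega_p$ with $\omega_{\pm g}=\pm4^g$. A real symmetric $Y$ becomes a Hermitian matrix with $Y_{-q,-p}=Y_{pq}^\top$. If $p,q$ have the same sign, then $B_{pq}=D_{|p||q|}$ and $V_{pq}=N_{|p||q|}$. If their signs differ, then $B_{pq}=0$.

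The block $\mathcal L(Y)_{pq}$ is the sum of $V_{pr}Y_{rs}B_{sq}$ over all $r,s$ with

$$
\omega_p-\omega_r+\omega_s-\omega_q=0.
$$

Four signed powers of $4$ sum to zero only if they cancel in pairs. The possibilities are therefore $(r,s)=(p,q)$, or $p=q$ and $r=s$, or $(r,s)=(-q,-p)$. It follows that

$$
\mathcal L(Y)_{gg}=\sum_{g'>0}N_{gg'}Y_{g'g'}D_{g'g}\qquad(g>0), \tag{12}
$$

$$
\mathcal L(Y)_{pq}=N_{|p||p|}Y_{pq}+\mathbf 1_{\{pq<0,\ p\ne-q\}}\,N_{|p||q|}Y_{pq}^\top D_{|p||q|}\qquad(p\ne q). \tag{13}
$$

**Step IV. Dynamics of the diagonal blocks.** By (13), the space $\mathcal D=\ker\mathcal J$ of block-diagonal matrices is invariant under $\bar Q$. Its coordinates are real numbers $y_i$ and Hermitian $2\times2$ matrices $H_k$. Put $z_k=v_k^\top y$ and $U=e_1e_2^\top$. By (12),

$$
G_{ii}=\epsilon\Bigl(1-\kappa y_i+\sum_ku_{ik}(e_1+e_2)^\top H_ke_2\Bigr),\qquad G_{kk}=I+z_kU-H_k.
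$$

The averaged equation on $\mathcal D$ is therefore

$$
\dot y_i=2y_i\operatorname{Re}G_{ii},\qquad\dot H_k=(I+z_kU)H_k+H_k(I+z_kU)^\top-2H_k^2. \tag{14}
$$

For frozen $z$, the inverse $P=H^{-1}$ solves $\dot P=2I-2P-z(PU+U^\top P)$. Since $U$ is nilpotent, all eigenvalues of the linear part equal $-2$. Solving for the equilibrium gives

$$
H^0(z)=\frac1{1+z^2/4}\begin{pmatrix}1+z^2/2&z/2\\z/2&1\end{pmatrix}\succ0,\qquad(e_1+e_2)^\top H^0(z)e_2=h(z).
$$

On the slow manifold of (14) we thus have $\dot y=\epsilon(F^1(y)+\mathcal O(\epsilon))$, with the error measured in $C^1$.

By persistence, the slow manifold contains an invariant copy $\mathcal M_\epsilon$ of $\mathcal M$. Within the slow manifold it is normally attracting, and its rates divided by $\epsilon$ are close to $\lambda_0$ and $\lambda_1$. Directions transverse to the slow manifold contract at a rate independent of $\epsilon$. So for small $\epsilon$, the manifold $\mathcal M_\epsilon\subset\operatorname{Sym}^+(d)$ is normally attracting in $\mathcal D$.

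**Step V. The off-diagonal blocks.** Along a trajectory in $\mathcal M_\epsilon$, the variational equation of $\bar Q$ separates diagonal from off-diagonal blocks. For $p\ne q$,

$$
\dot\delta_{pq}=G_{pp}\delta_{pq}+\delta_{pq}G_{qq}^*+\mathcal L(\delta)_{pq}Y_{qq}+Y_{pp}\bigl(\mathcal L(\delta)_{qp}\bigr)^*.
$$

By (13) and $\delta_{qp}=\delta_{pq}^*$, this is a closed equation for $\delta_{pq}$.

If both blocks are slow, the second term in (13) vanishes, and

$$
\dot\delta_{pq}=\bigl(G_{pp}+\overline{G_{qq}}-\epsilon\kappa(y_{|p|}+y_{|q|})\bigr)\delta_{pq}.
$$

By (14), the ratio $|\delta_{pq}|/\sqrt{y_{|p|}y_{|q|}}$ decays at rate at least $2\epsilon\kappa>\epsilon\lambda_1$.

Suppose instead that at least one block is fast. We have $H_k=I+\mathcal O(v_0)+\mathcal O(\epsilon)$. The matrices $G_{pp}$, $G_{qq}$ and the operator in the second term of (13) all have norm $\mathcal O(v_0)+\mathcal O(\epsilon)$. The constants in $\mathcal O(v_0)$ are absolute, because $|z_k|\le2v_0$ and the factors of $\gamma$ cancel. Up to these errors, the equation is

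$$
\dot\delta_{pq}=-2\delta_{pq}\quad\text{(two fast blocks)},\qquad\dot\delta_{pq}=-y_i\delta_{pq}\quad\text{(one slow block }i).
$$

Since $y_i\ge1$, the decay rate is at least $1/2$ for a small absolute $v_0$ and all small $\epsilon$. Hence $\mathcal M_\epsilon$ is normally attracting for $\bar Q$ in the full space of symmetric matrices. Fix such an $\epsilon$.

**Step VI. Return to the original equation.** We use first-order averaging (Sanders et al., 2007). The circle acts on the finite-dimensional space of polynomial vector fields of degree at most two, and $Q-\bar Q$ has mean zero. So there is a polynomial map $W$ with

$$
DW(Y)\mathcal JY-\mathcal JW(Y)=Q(Y)-\bar Q(Y).
$$

The substitution $\Sigma=Y+\Lambda^{-1}W(Y)$ turns (2) into

$$
\dot Y=\Lambda\mathcal JY+\bar Q(Y)+\mathcal O(\Lambda^{-1}), \tag{15}
$$

with the error measured in $C^1$ on compact sets.

The field $\bar Q$ commutes with each $R_\theta$, so passing to $R_{-\Lambda t}Y$ removes the first term of (15) and keeps the same error bound. Since $R_{2\pi\Lambda}$ is the identity, the time-$2\pi$ map of (15) converges in $C^1$, near $\mathcal M_\epsilon$, to the time-$2\pi$ map of $\bar Q$ as $\Lambda\to\infty$.

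For large $\Lambda$, this map has a normally attracting invariant manifold $\mathcal M'$ that is $C^1$-close to $\mathcal M_\epsilon$. The image of $\mathcal M'$ under the flow of (15) for a short time is invariant under the same map and lies in the same neighborhood. By maximality, $\mathcal M'$ is invariant under the flow.

It remains to identify the vector field on $\mathcal M'$. Let $y(Y)$ be the vector of slow diagonal entries of $Y$. The map $Y\mapsto\pi(y(Y))$ restricts to a $C^1$ diffeomorphism from $\mathcal M'$ to $\mathcal M$; call its inverse $\iota_0$. Since $y(\mathcal JY)=0$, the large term in (15) does not contribute to the induced field on $\mathcal M$, which is

$$
\epsilon\widetilde F=D\pi(y\circ\iota_0)\,\bigl[\,y(\bar Q\circ\iota_0)+\mathcal O(\Lambda^{-1})\,\bigr].
$$

Choose the error in (11) small, then $\epsilon$ small, and then $\Lambda$ large. Steps I and IV give $\|\widetilde F-F\|_{C^1}<\eta$. The map $\iota=(\mathrm{id}+\Lambda^{-1}W)\circ\iota_0$ takes values in $\operatorname{Sym}^+(d)$, and after the change of coordinates in Step II it is the required embedding. ∎
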